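\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{ThmA}{Theorem A}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\aut}[1]{{\rm Aut}(#1)}
\newcommand{\out}[1]{{\rm Out}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\cod}{{\rm cod}}
\newcommand{\St}{{\rm St}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}

\begin{document}

\title[Qian's conjecture for groups with trivial Fitting subgroup]{A short proof of Qian's conjecture\\ for groups with trivial Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The codegree of an irreducible character $\chi$ of a finite group $G$ is $|G:\ker\chi|/\chi(1)$. A conjecture of G.~Qian predicts that every element order of $G$ divides some codegree, and Z.~Akhlaghi, E.~Pacifici and L.~Sanus confirmed this for groups with trivial Fitting subgroup. We give a simpler proof of their theorem. It needs no tables of character degrees, and it does not assume the conjecture for alternating or almost-simple groups.
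\end{abstract}

\maketitle

\section*{Introduction}

To every irreducible complex character $\chi$ of a finite group $G$ one attaches, as in \cite{QWW}, its \emph{codegree}
\[\cod(\chi)=\frac{|G:\ker\chi|}{\chi(1)}.\]
G.~Qian conjectured that the order of any element of $G$ divides one of these integers (\cite{Q0,Q}). The conjecture was established by I.M.~Isaacs for elements of square-free order (\cite{Is2}), by Qian for solvable groups (\cite{Q}), by E.~Giannelli for symmetric and alternating groups (\cite{G}), and by S.Y.~Madanha for almost-simple groups (\cite{M}). Building on the last two papers, Z.~Akhlaghi, E.~Pacifici and L.~Sanus obtained the following theorem in \cite{APS}.

\begin{ThmA}
If a finite group $G$ has trivial Fitting subgroup, then the order of each $g\in G$ divides $\cod(\chi)$ for some faithful $\chi\in\irr G$.
\end{ThmA}

Our purpose is to simplify their proof, which is the only one we know of. We keep its general plan: choose a character of the socle, extend it to its inertia subgroup, and induce to $G$. In \cite{APS} the choice rests on two lemmas about simple groups, one proved by means of three tables and the other by means of the case analyses in \cite{G} and \cite{M}. Both lemmas fail for ${\rm PSL}_2(3^f)$ with $f$ odd. These groups require a further argument with Glauberman's lemma, and a power of $2$ then has to be tracked to the end of the proof.

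We ask less of a simple group $S$. Given \emph{one} automorphism $a$, we look for an $a$-invariant character that extends to its own inertia subgroup in $\aut S$ and has codegree divisible by $|\langle a\rangle\cap S|$. Such a character exists without exception (Lemma~\ref{simple}). Copying these characters along the cycles of $g$ on the simple factors gives a $g$-invariant character of the socle, and Theorem~A follows in a few lines. So does the reduction of the full conjecture found in \cite{APS} (Remark~\ref{reduction}).

Lemma~\ref{simple} is proved here directly, and no result of \cite{APS}, \cite{G} or \cite{M} is used. For groups of Lie type, apart from those of rank one and ${}^2F_4$, a congruence for a permutation character produces the required character with no need to identify it. For sporadic groups, an orthogonality relation does the same. Like \cite{APS}, we rely on the classification of finite simple groups and on the theory of unipotent characters, including G.~Malle's extension theorem. The use of the Steinberg character and other unipotent characters for this problem comes from \cite{M} and \cite{APS}; the particular characters that we use for alternating groups, ${\rm PSL}_2$ and ${}^2F_4$ also appear in \cite{G} or \cite{APS}.

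Except for algebraic groups, all groups below are finite. Our reference for ordinary character theory is \cite{Is}, and a non-abelian simple group is identified with its group of inner automorphisms.

\section{Preliminaries}

The following remark fixes our notation for groups of Lie type and states the general facts about them that we need. The Tits group is counted among the sporadic groups.

\begin{rem}\label{facts}
Let $S$ be a simple group of Lie type in characteristic $p$. Write $S=H/Z$, where $H=\bH^F$ for a simple, simply connected algebraic group $\bH$, and $Z$ is the centre of $H$. By the \emph{rank} of $S$ we mean the rank of its $BN$-pair. For an $F$-stable maximal torus $\bT$, we set $T=\bT^F\supseteq Z$ and denote by $R_\bT$ the Deligne--Lusztig character $R_\bT^\bH(1)$. The irreducible constituents of the various $R_\bT$ are the \emph{unipotent} characters; they are trivial on $Z$, so they are characters of $S$. One of them is the Steinberg character $\St$, which satisfies $\St(t)=\pm|\cent Ht|_p$ for semisimple $t\in H$.

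\begin{enumerate}[\upshape (a)]
\item Let $B$ be a Borel subgroup of $H$. Then $(1_B)^H=R_\bT$ for maximally split $\bT$. Suppose that $S$ has rank $n\geq2$, and let $P$ be minimal among the parabolic subgroups properly containing $B$. The reflection representation of the Weyl group of the $BN$-pair gives a unipotent character $\rho_0\neq 1,\St$. The multiplicities of $1,\St,\rho_0$ are $1,1,n$ in $(1_B)^H$, and $1,0,n-1$ in $(1_P)^H$ (\cite{CIK}).

\item Every unipotent character extends to its inertia subgroup in $\aut S$. All of them are $\aut S$-invariant unless $S$ is $D_n(q)$, $B_2(2^f)$, $F_4(2^f)$ or $G_2(3^f)$. In those cases the action of an automorphism on them depends only on the symmetry it induces on the Coxeter graph, and it fixes $\St$ and $\rho_0$ (\cite[Theorems~2.4 and~2.5]{Ma}).

\item If $\rho$ is unipotent and $t\in H$ is semisimple, then $\rho(t)$ is a linear combination of the multiplicities $[\rho,R_\bT]$ with $t\in\bT$. If $t\in T$ is regular, then $\rho(t)=[\rho,R_\bT]$ (\cite[Section~7]{DL}).

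\item Suppose that $S$ is not a Suzuki or Ree group, so that $F$ defines an $\mathbb F_q$-structure, and let $N$ be the number of positive roots of $\bH$. For a fixed type of $H$, the classes of tori and the unipotent characters have labellings independent of $q$, and the numbers $[\rho,R_\bT]$ depend only on the labels. Moreover
\[|H:T|=h_\bT(q)\qquad\text{and}\qquad \rho(1)=f_\rho(q)/c_\rho,\]
where the monic polynomials $h_\bT\in x^N\mathbb Z[x]$ and $f_\rho\in\mathbb Z[x]$ and the positive integer $c_\rho$ depend only on the labels (\cite[Theorem~4.23]{L}, \cite[Sections~13.8 and~13.9]{Ca}).

\item In the situation of (d), Alvis--Curtis duality gives an involution $\rho\mapsto\rho^*$ on the unipotent characters that commutes with automorphisms and interchanges $1$ and $\St$. It satisfies $[\rho^*,R_\bT]=\pm[\rho,R_\bT]$ and $f_{\rho^*}(x)=\pm x^Nf_\rho(1/x)$ (\cite[Section~3.4]{GM}).

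\item If $u\neq1$ is a $p$-element of $S$, then $\cent Su$ lies in a proper parabolic subgroup of $S$ that is normalized by $\cent{\aut S}u$ (the Borel--Tits theorem, \cite[Section~3.1]{GLS}).
\end{enumerate}
\end{rem}

In the next two lemmas we keep this notation, and we assume that \emph{$S$ has rank at least $2$ and is not of type ${}^2F_4$}.

\begin{lemma}\label{exists}
Let $a\in\aut S$ fix an element $s\in S$ of order divisible by $p$, and let $t$ be the semisimple part of a preimage of $s$ in $H$. Then, for some $\bT$ containing $t$, the character $R_\bT$ has an $a$-invariant irreducible constituent different from $1$ and $\St$.
\end{lemma}

\begin{proof}
If $S=D_n(q)$ with $n\geq4$, let $\pi=(1_P)^H$, where $P$ is as in Remark~\ref{facts}(a) and corresponds to the branch node. In all other cases let $\pi=(1_B)^H$. Note that $a$ fixes both $\pi$ and $tZ$.

Suppose first that $\pi(t)\neq0$. If $t$ lies in a conjugate of $B$, then it lies in a maximally split torus, and we take $\rho_0$. Otherwise $S=D_n(q)$ and, up to conjugacy, $t$ lies in a non-split maximal torus $\bT$ of a Levi factor $L$ of $P$. As $L$ has semisimple rank one, its Deligne--Lusztig character for $\bT$ is $1_L-\St_L=2\cdot1_L-(1_{B\cap L})^L$. Harish-Chandra induction gives $R_\bT=2(1_P)^H-(1_B)^H$. Thus $[\rho_0,R_\bT]=n-2\neq0$, and we take $\rho_0$ again.

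Now let $\pi(t)=0$. By Remark~\ref{facts}(c), it suffices to find an $a$-invariant constituent $\rho\neq1,\St$ of $\pi$ with $\rho(t)\neq0$. Assume there is none. The permutation induced by $a$ on the unipotent characters has order $k\in\{1,2,3\}$, and the members of an orbit contribute equally to $\pi(t)$. Therefore
\[0=1+[\pi,\St]\,\St(t)+kz,\]
where $z$ is an algebraic integer and $z=0$ if $k=1$. This is impossible for $D_n(q)$, where $[\pi,\St]=0$. In the other cases it forces $k\notin\{1,p\}$, because $t$ centralizes a non-trivial $p$-element and so $p$ divides $\St(t)$. By Remark~\ref{facts}(b), we must have $S=G_2(3^f)$, with $a$ interchanging the two classes of maximal parabolic subgroups. But $s$ lies in an $a$-invariant proper parabolic subgroup by Remark~\ref{facts}(f). This can only be a Borel subgroup, contradicting $\pi(t)=0$.
\end{proof}

\begin{lemma}\label{divides}
Let $\rho$ be an irreducible constituent of $R_\bT$. Then there is $\theta\in\{\rho,\rho^*\}$ such that $|S|/\theta(1)$ is divisible by $|T:Z|$ and by the order of every unipotent element of $H$.
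\end{lemma}

\begin{proof}
Set $\mu=[\rho,R_\bT]\neq0$, and write $h_\bT=f_\rho h_1+h_2$ in $\mathbb Z[x]$ with $\deg h_2<\deg f_\rho$. Keep the labels fixed and let $q$ vary. For large $q$ the group $T$ contains a regular element $y$, and $\rho(y)=\mu$. Since $|H:\cent Hy|\rho(y)/\rho(1)$ is an algebraic integer and $T\leq\cent Hy$, the number $\mu|H:T|/\rho(1)$ is an integer. Hence so is $\mu c_\rho h_2(q)/f_\rho(q)$. This tends to $0$ as $q$ grows, so $h_2=0$. Returning to the original $q$, we see that
\[|S|/\rho(1)=|T:Z|\,c_\rho\,h_1(q)\]
is divisible by $|T:Z|\,q^{N-v(\rho)}$, where $v(\rho)$ is the multiplicity of $0$ as a root of $f_\rho$. The same holds for $\rho^*$, and $v(\rho^*)=N-\deg f_\rho\leq N-v(\rho)$. So one of the two characters has $v(\theta)\leq N/2$, and then $|S|/\theta(1)$ is divisible by $|T:Z|\,p^j$ with $j=\lceil N/2\rceil$.

It remains to see that a maximal unipotent subgroup $\bU_1$ of $\bH$ has exponent dividing $p^j$. Let $\bU_i$ be generated by the root subgroups of height at least $i$. By the commutator formula, $\bU_i/\bU_{2i}$ is abelian of exponent dividing $p$. All roots have height less than $N$, since there are at least two simple roots. As $2^j\geq N$, we get $\bU_{2^j}=1$.
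\end{proof}

The next lemma deals with elements of small order in an arbitrary simple group. Choosing a character by the non-vanishing of a value follows \cite{Is2}, and the observation that only cubes of primes cause trouble is due to T.~Wilde (\cite[Corollary~2.2]{W}). We work with a coset in order to obtain an invariant character.

\begin{lemma}\label{small}
Let $S$ be a non-abelian simple group, $a\in\aut S$ and $m=|\langle a\rangle\cap S|$. Let $p$ be a prime divisor of $|\cent Sa|$, and assume that $\ell^3\nmid m$ for all primes $\ell\neq p$. Then $m$ divides $|S|/\theta(1)$ for some non-principal $a$-invariant $\theta\in\irr S$.
\end{lemma}

\begin{proof}
Set $K=S\langle a\rangle$, so that $|K:\cent Ka|=|S:\cent Sa|$. Each $a$-invariant $\theta\in\irr S$ has $|K:S|$ extensions to $K$, all with the same absolute value at $a$; choose one, $\widehat\theta$. The other irreducible characters of $K$ are induced from proper normal subgroups containing $S$, so they vanish at $a$. The second orthogonality relation thus reads
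\[\sum_{\theta^a=\theta}|\widehat\theta(a)|^2=|\cent Sa|.\]
The principal character contributes $1$. Hence there is a non-principal $\theta$ for which $\widehat\theta(a)/p$ is not an algebraic integer. Put $c=|S|/\theta(1)$. The central character value $c\,\widehat\theta(a)/|\cent Sa|$ is an algebraic integer, so $|\cent Sa|_p$ divides $c$. In particular $m_p$ divides $c$.

Let $\ell\neq p$ be a prime. As $\widehat\theta(a)\neq0$, the $\ell$-part of $a$ lies in a defect group $D$ of the $\ell$-block of $\widehat\theta$ (\cite[Corollary~15.49]{Is}). By Kn\"orr's theorem (\cite[Theorem~9.26]{N}), $|D\cap S|=\ell^d$, where $d$ is the defect of the block of $\theta$. Thus $m_\ell\leq\ell^{\min(d,2)}$. On the other hand, heights in a block of defect $d$ are at most $\max(d-2,0)$ by a theorem of Brauer and Feit (\cite{BF}). This says that $c_\ell\geq\ell^{\min(d,2)}$, and so $m_\ell$ divides $c$.
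\end{proof}

We can now prove the one statement about simple groups on which Theorem~A depends.

\begin{lemma}\label{simple}
Let $S$ be a non-abelian simple group and $a\in\aut S$. Then there is a non-principal $a$-invariant $\theta\in\irr S$ that extends to its inertia subgroup in $\aut S$ and such that $|\langle a\rangle\cap S|$ divides $|S|/\theta(1)$.
\end{lemma}

\begin{proof}
Let $s$ generate $\langle a\rangle\cap S$, and let $m$ be its order. Then $a$ fixes $s$, so $m$ divides $|\cent Sa|$. If $\out S$ is cyclic, every irreducible character of $S$ extends to its inertia subgroup, and it is enough to meet the hypothesis of Lemma~\ref{small}.

\smallskip
\emph{Sporadic groups.} Here $|\out S|\leq2$, and all element orders are less than $216=2^3\cdot3^3$ (\cite{ATLAS}). So at most one prime has its cube dividing $m$, and Lemma~\ref{small} applies if $m>1$. If $m=1$, then $a^2=1$, so $|\cent Sa|$ is even and the lemma applies with $p=2$.

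\smallskip
\emph{Alternating groups of degree $n\geq7$.} The prime powers in the factorization of $m$ are distinct and at most $n$. If one of them is $n-1$, then $s$ is an $(n-1)$-cycle of prime power order, and Lemma~\ref{small} applies. Otherwise, after replacing $2$ by $4$ if it occurs, they are distinct factors of the product
\[3\cdot4\cdots(n-2)\cdot n=|S|/(n-1),\]
and we take the non-principal constituent of the natural permutation character.

\smallskip
\emph{Groups of Lie type in characteristic $p$.} If $p\nmid m$, we take $\St$. So assume $p\mid m$, and let $tu$ be the Jordan decomposition of a preimage of $s$ in $H$. If $S$ has rank at least $2$ and is not of type ${}^2F_4$, take $\bT$ and $\rho$ from Lemma~\ref{exists}, and then $\theta$ from Lemma~\ref{divides}. By parts (e) and (b) of Remark~\ref{facts}, $\theta$ is non-principal, is $a$-invariant, and extends to its inertia subgroup. Also, $|S|/\theta(1)$ is divisible by the orders of $tZ$ and $u$, hence by $m$. The following groups remain.

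For ${\rm SL}_2(2^f)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, the group $\out S$ is cyclic, and an element order divisible by $p$ is one of $2,3,4,6,9$ (\cite{Su,Wa}). So Lemma~\ref{small} applies.

For ${\rm PSL}_2(q)$ with $q$ odd, we have $m=p$. Let $\epsilon=\pm1$ with $q\equiv\epsilon\pmod4$. There are exactly two irreducible characters of degree $(q+\epsilon)/2$. They are interchanged by ${\rm PGL}_2(q)$ and take the distinct values $(\epsilon\pm\sqrt{\epsilon q})/2$ at $s$ (\cite[\S38]{Do}). Let $\theta$ be either one. Its degree is prime to $p$, and it is $a$-invariant because $a$ fixes $s$. Its inertia subgroup meets ${\rm PGL}_2(q)$ in $S$, so it is cyclic modulo $S$, and $\theta$ extends to it.

For ${\rm PSU}_3(q)$, we take the unipotent character $\theta$ of degree $q(q-1)$; then $q^2(q+1)$ divides $|S|/\theta(1)$. As $t$ commutes with $u\neq1$, it has a repeated eigenvalue. The map $x\mapsto x^{-q}$ permutes the eigenvalues of $t$ and preserves multiplicities, so it fixes each of them. Thus $t^{q+1}=1$, while $u^{p^2}=1$.

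For ${}^2F_4(q)$ with $q=2^{2f+1}\geq8$, we take the unipotent character $\theta$ of degree $q(q^2-q+1)(q^4-q^2+1)$ (\cite[Section~13.9]{Ca}); then $|S|/\theta(1)=q^{11}(q^4-1)^2$. By Remark~\ref{facts}(f), $s$ lies in a maximal parabolic subgroup, whose order has odd part $(q-1)(q^2-1)$ or $(q-1)^2(q^2+1)$. Both numbers divide $(q^4-1)^2$. Finally $u^{32}=1$, since $S$ has a faithful $26$-dimensional module in characteristic $2$.
\end{proof}

The passage to a product of simple groups needs no case distinction. The extension is obtained by the standard method of tensor induction (see \cite[Chapter~10]{N2}).

\begin{lemma}\label{product}
Let $M=S_1\times\cdots\times S_n$ be a normal subgroup of a group $G$, where the $S_i$ are non-abelian simple groups, and let $g\in G$. Then there is a faithful $g$-invariant $\lambda\in\irr M$ such that
\begin{enumerate}[\upshape (a)]
\item $|\langle g\rangle\cap M|$ divides $|M|/\lambda(1)$;
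\item $\lambda$ has an extension to $I_G(\lambda)$ with $\cent GM$ in its kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a factor $S$ in each orbit of $\langle g\rangle$ on $\{S_1,\ldots,S_n\}$. If the orbit has length $h$, apply Lemma~\ref{simple} to the automorphism $a$ that $g^h$ induces on $S$. This gives $\theta\in\irr S$, and we assign $\theta^{g^j}$ to the factor $S^{g^j}$; the assignment is well defined because $\theta$ is $a$-invariant. We obtain non-principal characters $\theta_i\in\irr{S_i}$ whose product $\lambda=\theta_1\times\cdots\times\theta_n$ is faithful and $g$-invariant.

Let $x=(x_1,\ldots,x_n)$ generate $\langle g\rangle\cap M$. If $S=S_i$ is one of the chosen factors, then $x$ normalizes $S$, so it is a power of $g^h$. Hence $x_i\in\langle a\rangle\cap S$, and the order of $x_i$ divides $|S|/\theta(1)$. Since $g$ centralizes $x$, the components of $x$ in one orbit all have the same order. This proves (a).

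Set $I=I_G(\lambda)$, and pick a factor $S_i$ in each $I$-orbit. The group $J=\norm I{S_i}$ maps into the inertia subgroup of $\theta_i$ in $\aut{S_i}$. Pulling back an extension of $\theta_i$, we get a character $\eta$ of $J$ that extends $\theta_i$ and has $\cent J{S_i}$ in its kernel. On the normal subgroup $M\times\cent GM$ of $I$, which lies in $J$, the tensor-induced character $\eta^{\otimes I}$ is the product of the conjugates of $\eta$ over a transversal for $J$ in $I$. So its value at $(y_1,\ldots,y_n)z$, for $y_j\in S_j$ and $z\in\cent GM$, is the product of the $\theta_j(y_j)$ over the orbit of $S_i$. The product of these characters over all $I$-orbits is the extension required in (b).
\end{proof}

\section{Proof of Theorem A}

We recall the statement, which now follows by applying Lemma~\ref{product} to the whole socle.

\begin{ThmA}
If a finite group $G$ has trivial Fitting subgroup, then the order of each $g\in G$ divides $\cod(\chi)$ for some faithful $\chi\in\irr G$.
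\end{ThmA}

\begin{proof}
The socle $M$ of $G$ is a direct product of non-abelian simple groups. Take $\lambda$ as in Lemma~\ref{product}, and let $\psi$ be an extension of $\lambda$ to $I=I_G(\lambda)$. By the Clifford correspondence, $\chi=\psi^G$ is irreducible. We have $\ker\chi\cap M\leq\ker\lambda=1$, so $\ker\chi$ contains no minimal normal subgroup of $G$ and $\chi$ is faithful. Therefore
\[\cod(\chi)=\frac{|I|}{\lambda(1)}=|I:M|\cdot\frac{|M|}{\lambda(1)}.\]
As $g\in I$, the first factor is divisible by $|\langle g\rangle:\langle g\rangle\cap M|$. The second is divisible by $|\langle g\rangle\cap M|$. Hence the order of $g$ divides $\cod(\chi)$.
\end{proof}

\section{A reduction}

The same lemma gives a short proof of \cite[Remark~3.1]{APS}.

\begin{rem}\label{reduction}
A counterexample $G$ of least order to Qian's conjecture has an abelian socle. Indeed, suppose that $M$ is a non-abelian minimal normal subgroup of $G$, and let $g\in G$. Take $\lambda$ and its extension $\psi$ to $I=I_G(\lambda)$ from Lemma~\ref{product}. By minimality, the order of $gM$ divides $\cod(\xi)$ for some $\xi\in\irr{I/M}$, which we view as a character of $I$. Then $\chi=(\psi\xi)^G$ is irreducible, by the theorems of Gallagher and Clifford. Its kernel meets $M$ trivially, so it lies in $\cent GM\leq\ker\psi$. It also lies in $\ker(\psi\xi)$, and hence in $\ker\xi$. Thus
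\[\cod(\chi)=|\ker\xi:\ker\chi|\cdot\cod(\xi)\cdot\frac{|M|}{\lambda(1)}\]
is divisible by the order of $g$. Since $g$ was arbitrary, $G$ is not a counterexample.
\end{rem}

\begin{thebibliography}{99}

\bibitem{APS} Z. Akhlaghi, E. Pacifici, L. Sanus, \emph{Element orders and codegrees of characters in non-solvable groups}, arXiv:2306.08545 (2023).

\bibitem{BF} R. Brauer, W. Feit, \emph{On the number of irreducible characters of finite groups in a given block}, Proc. Nat. Acad. Sci. U.S.A. 45 (1959), 361--365.

\bibitem{Ca} R.W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{ATLAS} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, R.A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, 1985.

\bibitem{CIK} C.W. Curtis, N. Iwahori, R. Kilmoyer, \emph{Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs}, Publ. Math. IH\'ES 40 (1971), 81--116.

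\bibitem{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{Do} L. Dornhoff, \emph{Group representation theory, Part A}, Marcel Dekker, 1971.

\bibitem{GM} M. Geck, G. Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem{G} E. Giannelli, \emph{Character codegrees and element orders in symmetric and alternating groups}, preprint (2023).

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Is} I.M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{Is2} I.M. Isaacs, \emph{Element orders and character codegrees}, Arch. Math. 97 (2011), 499--501.

\bibitem{L} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Princeton University Press, 1984.

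\bibitem{M} S.Y. Madanha, \emph{Codegrees and element orders of almost simple groups}, Comm. Algebra 51 (2023).

\bibitem{Ma} G. Malle, \emph{Extensions of unipotent characters and the inductive McKay condition}, J. Algebra 320 (2008), 2963--2980.

\bibitem{N} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

\bibitem{N2} G. Navarro, \emph{Character theory and the McKay conjecture}, Cambridge University Press, 2018.

\bibitem{Q0} G. Qian, \emph{A note on element orders and character codegrees}, Arch. Math. 97 (2011), 99--103.

\bibitem{Q} G. Qian, \emph{Element orders and character codegrees}, Bull. London Math. Soc. 53 (2021), 820--824.

\bibitem{QWW} G. Qian, Y. Wang, H. Wei, \emph{Co-degrees of irreducible characters in finite groups}, J. Algebra 312 (2007), 946--955.

\bibitem{Su} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. 75 (1962), 105--145.

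\bibitem{Wa} H.N. Ward, \emph{On Ree's series of simple groups}, Trans. Amer. Math. Soc. 121 (1966), 62--89.

\bibitem{W} T. Wilde, \emph{Orders of elements and zeros and heights of characters in a finite group}, arXiv:math/0604337 (2006).

\end{thebibliography}

\end{document}
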